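\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linktocpage=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
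\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\simp}{\boldsymbol{\Delta}}
\newcommand{\PS}{\mathrm{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\xint}{\mathrm{int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Patt}{\mathrm{Patt}}
\newcommand{\Snd}{\mathrm{SndPatt}}
\newcommand{\Acc}{\mathrm{AccMnd}}
\newcommand{\Poly}{\mathrm{PolyMnd}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Act}{Act}
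\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\actto}{\rightsquigarrow}
\newcommand{\intto}{\rightarrowtail}
\newcommand{\icat}{$\infty$-category}
\newcommand{\icats}{$\infty$-categories}

\title{Segal Conditions Beyond Extendability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebraic pattern $\cO$ determines a monad $T_{\cO}$ on a presheaf \icat{}, whose algebras are the Segal $\cO$-spaces. Chu and Haugseng identified the monads of \emph{extendable} patterns as the \emph{complete} polynomial monads. We remove both restrictions. We prove that $T_{\cO}$ is polynomial whenever $\cO$ is sound, that every polynomial monad comes from a sound pattern, and that polynomial monads form a Dwyer--Kan localization of sound patterns. For arbitrary patterns the same holds with accessible monads in place of polynomial ones. Consequently, inverting the Morita equivalences of patterns yields the \icat{} of presentable \icats{}.

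We also show that the canonical pattern of a polynomial monad need not be extendable, contrary to a claim of Chu and Haugseng, and we use our first theorem to repair their construction of the completion of a polynomial monad.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Segal's work on $\Gamma$-spaces \cite{Segal}, a standard way to define a homotopy-coherent structure has been to choose a category of shapes and to consider those diagrams of spaces whose value at each shape decomposes as a limit of values at a few basic ones. Chu and Haugseng \cite{CH} axiomatized the input for such a definition. An \emph{algebraic pattern} is a small \icat{} $\cO$ with a factorization system of \emph{inert} and \emph{active} morphisms, together with a full subcategory $\cO^{\el}$ of \emph{elementary} objects in the subcategory of inert morphisms. A \emph{Segal $\cO$-space} is a functor $Z\colon \cO\to\cS$ to spaces such that
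\[ Z(X)\simeq \lim_{X\intto E} Z(E) \]
for all $X$, the limit being over the inert morphisms to elementary objects. Segal $\cO$-spaces are the algebras for a monad $T_{\cO}$ on $\Fun(\cO^{\el},\cS)$, and the basic problem of the theory is the following.

\begin{question}
Which monads are of the form $T_{\cO}$, and to what extent does the monad determine the pattern?
\end{question}

The main theorem of \cite{CH} gives an answer for \emph{extendable} patterns. Their monads are \emph{polynomial}: they are accessible, preserve weakly contractible limits, and have cartesian unit and multiplication. The polynomial monads that occur are exactly the \emph{complete} ones, and each is described by a unique \emph{saturated} pattern. Both restrictions exclude simple examples. The pattern $\simp^{n,\op,\flat}$ for $\mathbb{E}_n$-algebras is not extendable when $n>1$. For a non-trivial group $G$ the monad $G\times(-)$ on $\cS$ is polynomial but not complete.

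Extendability consists of two conditions. One asks that the spaces of active morphisms form a Segal $\cO$-space, so that every compatible family of operations can be composed within $\cO$. The other, known as \emph{soundness} \cite{BHS}, asks that the inputs of a composite operation be glued from the inputs of its constituents (Definition~\ref{def:sound}). Our first theorem says that soundness by itself is the exact counterpart of polynomiality.

To state it, let $\Patt$ be the \icat{} of patterns and Segal morphisms, and let $\Snd$ be the full subcategory of sound patterns. Let $\Poly$ be the \icat{} of polynomial monads of \cite{CH}. We call a functor a \emph{Dwyer--Kan localization} if it is the universal functor inverting the morphisms that it inverts.

\begin{theorem}\label{thm:A}\
\begin{enumerate}[(i)]
\item If $\cO$ is sound, then $T_{\cO}$ is polynomial. The assignment $\cO\mapsto T_{\cO}$ defines a functor $\fM\colon\Snd\to\Poly$.
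\item Every polynomial monad on $\Fun(\cI,\cS)$ is equivalent to $T_{\cO}$ for a sound pattern $\cO$ with $\cO^{\el}\simeq\cI$.
\item The functor $\fM\colon\Snd\to\Poly$ is a Dwyer--Kan localization.
\end{enumerate}
\end{theorem}

Part (i) is proved in \S\ref{sec:sound}, and parts (ii) and (iii) in \S\ref{sec:strings}. The difficulty in (i) is that the colimit formula for free Segal spaces is unavailable without extendability. We use a descent argument instead.

Our second theorem answers the question with no hypothesis on the pattern. Let $\Acc$ be the \icat{} of accessible monads on presheaf \icats{}, and $\PrL$ that of presentable \icats{} and left adjoints. A Segal morphism is a \emph{Morita equivalence} if it induces an equivalence on Segal spaces.

\begin{theorem}\label{thm:B}\
\begin{enumerate}[(i)]
\item A monad on $\Fun(\cI,\cS)$ is equivalent to $T_{\cO}$ for some pattern $\cO$ with $\cO^{\el}\simeq\cI$ if and only if it is accessible.
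\item The functor $\fM\colon \Patt\to\Acc$ is a Dwyer--Kan localization.
\item Taking Segal spaces gives an equivalence
\[ \Patt[\textup{Morita equivalences}^{-1}]\simeq\PrL. \]
\end{enumerate}
\end{theorem}

This is proved in \S\ref{sec:general}. Together with \cite{CH}, the two theorems give the following dictionary.
\[
\begin{array}{c|c}
\text{patterns} & \text{monads}\\ \hline
\text{extendable} & \text{complete polynomial}\\
\text{sound} & \text{polynomial}\\
\text{arbitrary} & \text{accessible}
\end{array}
\]
In the last two rows we do not single out a preferred pattern for each monad, as our constructions depend on a cardinal. The localization statements take the place of uniqueness.

Our last result concerns the canonical pattern $\cW(T)$ that \cite{CH} attaches to a polynomial monad $T$. It is asserted in \cite[Theorem 1.3(ii), Corollary 13.9]{CH} that $\cW(T)$ is always extendable, and the completion of $T$ is constructed there on that basis. This assertion turns out to be false, but Theorem~\ref{thm:A} supplies what is needed in its place.

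\begin{theorem}\label{thm:C}
Let $T$ be a polynomial monad.
\begin{enumerate}[(i)]
\item The pattern $\cW(T)$ is sound, and its Segal spaces are the $T$-algebras.
\item The monad $\widehat T:=T_{\cW(T)}$ is polynomial and complete, and $T\mapsto\widehat T$ is left adjoint to the inclusion of the complete monads in $\Poly$.
\item If $T$ is complete, then $\cW(T)$ is extendable. In general it is not.
\end{enumerate}
\end{theorem}

In particular, the algebras for any polynomial monad are still the Segal spaces for an extendable pattern, namely $\cW(\widehat T)$.

\subsection{Overview}
In \S\ref{sec:prelim} we fix notation and record two criteria for localizations. In \S\ref{sec:sound} we study \emph{coverings} of presheaves on a sound pattern and show that forcing the Segal condition does not change them; polynomiality follows from this. In \S\ref{sec:strings} we build a sound pattern out of strings of generic morphisms for a polynomial monad. Theorem~\ref{thm:C} is proved in \S\ref{sec:completion}. In \S\ref{sec:general} we attach a pattern to an arbitrary accessible monad by a mapping cylinder construction.

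\subsection{Related Work}
Besides \cite{CH}, the closest work is that of Barkan, Haugseng, and Steinebrunner \cite{BHS}, from which we take the notions of sound pattern, equifibered map, and relative Segal object. Lemma~\ref{lem:free} is a space-valued relative of their description of the image of the envelope functor; see also \cite[\S 4.1]{BSprop}. Barkan and Steinebrunner showed that Segalification preserves right fibrations of simplicial spaces \cite[Corollary 2.5]{BSseg}. Proposition~\ref{prop:descent} is a statement of the same kind, proved by descent instead of by a formula for Segalification.

Categories of strings of active morphisms appear in the work of Barwick \cite{Barwick} and, for general patterns, in that of Blom, Loubaton, and Ruit \cite{BLR}, who use Juran's description of factorization systems as double \icats{} \cite{Juran}. The \icat{} in Construction~\ref{con:strings} is a variant of theirs, but we give it a different pattern structure.

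The correspondence between monads and theories \cite{Weber,BMW,BG} was extended to \icats{} by Henry and Meadows \cite{HM} and by Kositsyn \cite{Kos}, who also studies completion for a class of theories. Presentable \icats{} are known to be the models of limit sketches \cite{CGM}. Theories and sketches carry no factorization system, and the new point in Theorem~\ref{thm:B} is that one can always be arranged, functorially and without changing the monad. The underlying idea, of presenting algebras by extension operators, goes back to Manes \cite{Manes}. Morita equivalences of patterns are studied in \cite{Barkan}.

References to \cite{CH} use the numbering of the arXiv version. The results of \cite{CH} used in our proofs all precede, and are independent of, the step that fails (see Remark~\ref{rmk:error}).

\section{Patterns, Monads, and Localizations}\label{sec:prelim}

In this section we set up notation and collect the background that we need.

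\begin{notation}
We write $\PS(\cX)=\Fun(\cX^{\op},\cS)$, with Yoneda embedding $y$. A functor $f$ induces adjoint functors $f_!\dashv f^*\dashv f_*$ on presheaves.

It is convenient to work with presheaves, so \emph{from now on we describe a pattern $\cO$ by its opposite} $\cK=\cO^{\op}$. Every morphism of $\cK$ thus factors uniquely as an active morphism ($\actto$) followed by an inert one ($\intto$). We denote the inclusions of the elementary objects and the inert morphisms by
\[ \cE\xrightarrow{\ i\ }\cK^{\xint}\xrightarrow{\ j\ }\cK . \]
The slice $\cK^{\xint}_{/X}$ is a reflective full subcategory of $\cK_{/X}$, with reflection given by the factorization \cite[Lemma 5.2.8.19]{HTT}. We write $\cE_{/X}$ for its full subcategory of maps $E\intto X$ with $E\in\cE$, and $\Act(X)$ for the space of active morphisms out of $X$.
\end{notation}

\begin{definition}
The \emph{arity} of $X\in\cK$ is $|X|:=\Map_{\cK^{\xint}}(i(-),X)\in\PS(\cE)$. For $Z\in\PS(\cK)$ put $UZ:=i^*j^*Z$. The presheaf $Z$ is \emph{Segal} if
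\[ Z(X)\to \lim_{E\in\cE_{/X}^{\op}}Z(E)\simeq\Map(|X|,UZ) \]
is an equivalence for all $X$. We write $\Seg(\cK)\subseteq\PS(\cK)$ for the full subcategory of Segal spaces. A \emph{Segal morphism} is a functor $f$ that preserves active morphisms, inert morphisms, and elementary objects, and for which $f^*$ preserves Segal spaces.
\end{definition}

\begin{remark}\label{rmk:basic}
The Segal spaces are the local objects for the maps $j_!i_!|X|\to yX$. We write $L$ for the localization and $\Lambda:=Ly\colon\cK\to\Seg(\cK)$; this is natural for Segal morphisms. The functor $U\colon\Seg(\cK)\to\PS(\cE)$ is monadic \cite[Corollary 8.2]{CH}, with left adjoint $F$ and monad $T_{\cK}=UF$.

If $Z$ is Segal and $B\in\PS(\cK^{\xint})$, then $\Map(j_!B,Z)\simeq\Map(i^*B,UZ)$. Hence $Lj_!\simeq Fi^*$. In particular $F\simeq Lj_!i_*$ and $\Lambda X\simeq F|X|$, and $j_!$ takes the maps inverted by $i^*$ to $L$-equivalences. By \cite[Lemma 7.2]{CH} we also have
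\begin{equation}\label{eq:jshriek}
 j_!B(X)\simeq\colim_{(X\actto X')\in\Act(X)}B(X').
\end{equation}
Restriction along $g\colon W\to X$ takes a point $(\phi\colon X\actto X',b)$ to $(W\actto W',b|_{W'})$, where $W\actto W'\intto X'$ is the factorization of $\phi g$.
\end{remark}

\begin{definition}
An object of $\Acc$ is a small \icat{} $\cE$ together with a functor $F\colon\PS(\cE)\to\cC$ in $\PrL$ whose right adjoint $U$ is monadic. A morphism is a functor $f\colon\cE\to\cE'$ together with $\Psi\colon\cC\to\cC'$ in $\PrL$ and an equivalence $\Psi F\simeq F'f_!$. The algebras for an accessible monad on $\PS(\cE)$ form a presentable \icat{} \cite{HM}, so these objects are exactly the accessible monads $T=UF$. We denote them by $T$ or by $(\cE,\cC)$, and put $\fM(\cK):=(\cE,\Seg(\cK))$.

The subcategory $\Poly$ consists of the polynomial monads and the morphisms for which the mate $Ff^*\to\Phi F'$ is a cartesian transformation, where $\Phi$ is right adjoint to $\Psi$. After passing to right adjoints this is \cite[Definition 10.8]{CH}.
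\end{definition}

\begin{notation}
For a regular cardinal $\kappa$, a subscript $\kappa$ on $\Patt$ or $\Snd$ denotes the full subcategory of patterns whose arities are all $\kappa$-compact. On $\Acc$ or $\Poly$ it denotes the full subcategory of monads that preserve $\kappa$-filtered colimits. Each of the four \icats{} is the filtered union of these subcategories. The functor $\fM$ takes $\Patt_\kappa$ to $\Acc_\kappa$, since for $\cK\in\Patt_\kappa$ the Segal spaces are closed under $\kappa$-filtered colimits.
\end{notation}

We use the nerve theorem in two cases. In the second, $\cU(T)^{\op}\subseteq\PS(\cE)$ consists of the objects $B$ that admit a generic map $E\to TB$ with $E$ representable. Here $A\to TB$ is \emph{generic} if the induced map $\Map(B,Y)\to\Map_{/T*}(A,TY)$ is an equivalence for all $Y$.

\begin{theorem}[{\cite{HM}, \cite[Theorem 11.15]{CH}}]\label{thm:nerve}
Let $T=(\cE,\cC)$ be an accessible monad. Suppose that either $T\in\Acc_\kappa$ and $\cA=\PS(\cE)^{\kappa}$ consists of the $\kappa$-compact objects, or $T$ is polynomial and $\cA=\cU(T)^{\op}$. Let $\Theta\subseteq\cC$ be the full subcategory on the objects $FA$ with $A\in\cA$. Then the restricted Yoneda functor $\cC\to\PS(\Theta)$ is fully faithful. Its image consists of the \emph{models}, that is, the presheaves $Y$ such that $Y(FA)\to\lim_{E\to A}Y(FE)$ is an equivalence for all $A\in\cA$.
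\end{theorem}

We end the section with two formal observations.

\begin{lemma}\label{lem:DK}
Let $G\colon\cX\to\cY$ be a functor. Suppose there are a functor $H\colon\cY\to\cX$, an equivalence $GH\simeq\id$, and a zigzag of natural transformations between $\id$ and $HG$ whose components are inverted by $G$. Then $G$ is a Dwyer--Kan localization. Moreover, Dwyer--Kan localizations are closed under composition and filtered colimits.
\end{lemma}
\begin{proof}
If $W$ is the class of maps inverted by $G$, then $H$ induces an inverse to $\cX[W^{-1}]\to\cY$. The last statement follows from the universal property.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $\pi\colon\cX\to\cY$ be an essentially surjective functor of small \icats{} that inverts a class $W$ of morphisms. Suppose that the counit $\pi^*\pi_*Y\to Y$ is an equivalence whenever $Y\in\PS(\cX)$ inverts $W$. Then $\pi^*$ is fully faithful, and its image consists of the presheaves that invert $W$.
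\end{lemma}
\begin{proof}
The description of the image is immediate. For $Z\in\PS(\cY)$, the hypothesis for $\pi^*Z$ and a triangle identity show that $\pi^*$ inverts the unit $Z\to\pi_*\pi^*Z$. Since $\pi^*$ is conservative, the unit is an equivalence.
\end{proof}

\section{Polynomial Monads from Sound Patterns}\label{sec:sound}

The goal of this section is Theorem~\ref{thm:A}(i). We will identify free Segal spaces with a class of maps that satisfies descent, and for this we first recall soundness.

\begin{definition}\label{def:sound}
For an active morphism $\phi\colon X\actto X'$, let $\phi_!\colon\cK^{\xint}_{/X}\to\cK^{\xint}_{/X'}$ be composition with $\phi$ followed by the reflection. Thus $W\actto\phi_!W\intto X'$ is the factorization of $W\intto X\actto X'$. The pattern $\cK$ is \emph{sound} if for every such $\phi$ the map
\[ \colim_{E\in\cE_{/X}}|\phi_!E|\to|X'| \]
is an equivalence in $\PS(\cE)$.
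\end{definition}

\begin{remark}\label{rmk:ext}
Mapping into an arbitrary presheaf on $\cE$ turns this into condition (2) of \cite[Definition 8.5]{CH}. So $\cK$ is extendable precisely when it is sound and $\Act\simeq j_!(*)$ is Segal. In \cite{BHS} soundness is phrased as a cofinality condition. The two versions agree, since a functor into $\cE_{/X'}$ is cofinal exactly when its colimit in $\PS(\cE_{/X'})\simeq\PS(\cE)_{/|X'|}$ is terminal.
\end{remark}

\begin{example}
Take $\cK=\simp^n$ with the single elementary object $([1],\dots,[1])$. The arity of $([k_1],\dots,[k_n])$ is the set of unit cubes in a $k_1\times\dots\times k_n$ grid. An active morphism partitions its target into boxes, one for each cube of its source, so this pattern is sound. It is not extendable for $n>1$, because neighbouring boxes must have matching sides.
\end{example}

\begin{definition}
For a map $Z\to B$ in $\PS(\cK)$ and $b\in B(X)$, let $Z_b$ be the fibre of $Z(X)$ over $b$. We say the map is
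\begin{enumerate}[(a)]
\item \emph{equifibered} if $Z_b\to Z_{\phi^*b}$ is an equivalence for all $b\in B(X)$ and all active $\phi\colon W\actto X$,
\item \emph{relatively Segal} if $Z_b\to\lim_{E\in\cE_{/X}^{\op}}Z_{b|_E}$ is an equivalence for all $b\in B(X)$,
\item a \emph{covering} if it satisfies both conditions.
\end{enumerate}
Condition (b) also makes sense in $\PS(\cK^{\xint})$. We write $\Cov(B)\subseteq\PS(\cK)_{/B}$ for the full subcategory of coverings.
\end{definition}

\begin{remark}\label{rmk:cov}
Coverings are stable under base change, and $\Cov(B)$ is closed under limits in $\PS(\cK)_{/B}$. If $B$ is Segal, then $Z\to B$ is relatively Segal if and only if $Z$ is Segal.

If $B=\colim_k B_k$, then every point of $B(X)$ comes from some $B_k(X)$. A map to $B$ is therefore a covering as soon as its pullback to each $B_k$ is one. By descent in $\PS(\cK)$ \cite[Theorem 6.1.3.9]{HTT}, it follows that $\Cov(-)$ takes colimits to limits.
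\end{remark}

The key property of coverings is that they are insensitive to the localization $L$.

\begin{proposition}\label{prop:descent}
Let $\cK$ be sound and $B\in\PS(\cK)$. Then base change along $B\to LB$ is an equivalence $\Cov(LB)\to\Cov(B)$, and its inverse takes $Z\to B$ to $LZ\to LB$.
\end{proposition}

The proof starts from a computation for presheaves of the form $j_!B$.

\begin{lemma}\label{lem:free}
Let $\cK$ be sound and $B\in\PS(\cK^{\xint})$. Then $j_!$ is an equivalence from the relatively Segal objects of $\PS(\cK^{\xint})_{/B}$ to $\Cov(j_!B)$. Consequently, the functor
\[ \Cov(j_!B)\to\PS(\cE)_{/i^*B},\qquad Z\mapsto i^*B\times_{Uj_!B}UZ, \]
is an equivalence.
\end{lemma}
\begin{proof}
The functor $j_!\colon\PS(\cK^{\xint})_{/B}\to\PS(\cK)_{/j_!B}$ has a right adjoint, given by $j^*$ followed by base change along $B\to j^*j_!B$. For $V\to B$, formula \eqref{eq:jshriek} gives
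\begin{equation}\label{eq:fibre}
 (j_!V)_{(\phi,b)}\simeq V_b\qquad\text{for }\phi\colon X\actto X',\ b\in B(X').
\end{equation}
This shows that $j_!V\to j_!B$ is equifibered, and, taking $\phi=\id$, that the unit of the adjunction is an equivalence. If $Z\to j_!B$ is equifibered, the counit at $Z$ is a map of equifibered objects that is an equivalence on the fibres over the points $(\id,b)$. Since $(\phi,b)\simeq\phi^*(\id,b)$, it is an equivalence. So $j_!$ identifies $\PS(\cK^{\xint})_{/B}$ with the equifibered objects over $j_!B$.

The relative Segal condition for $j_!V$ at the points $(\id,b)$ is the relative Segal condition for $V$. Suppose this holds, so that $V_b\simeq\Map_{/i^*B}(|X'|,i^*V)$ for $b\in B(X')$. Then the condition at a general point $(\phi,b)$ asks that
\[ \Map_{/i^*B}(|X'|,i^*V)\to\lim_{E\in\cE^{\op}_{/X}}\Map_{/i^*B}(|\phi_!E|,i^*V) \]
be an equivalence, which follows from soundness. This proves the first claim.

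Finally, the relatively Segal objects over $B$ are the presheaves on the \icat{} of elements of $B$ that are right Kan extended from the full subcategory of elements of $i^*B$. Hence $i^*$ identifies them with $\PS(\cE)_{/i^*B}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Let $\Sigma$ be the class of maps $g\colon B\to B'$ in $\PS(\cK)$ such that
\begin{enumerate}[(1)]
\item $g^*\colon\Cov(B')\to\Cov(B)$ is an equivalence, and
\item $g^*Z\to Z$ is an $L$-equivalence for every $Z\in\Cov(B')$.
\end{enumerate}
We claim that $\Sigma$ is strongly saturated. It contains the equivalences. It is closed under colimits in the arrow \icat{}: for (1) this is Remark~\ref{rmk:cov}, and for (2) it holds because colimits are universal and $L$-equivalences are closed under colimits. A cobase change of $g$ is a pushout of $g$ and two identities in the arrow \icat{}, so $\Sigma$ is also closed under cobase change. The 2-of-3 property is clear for (1). For (2), given $B\xrightarrow{g}B'\xrightarrow{h}B''$, apply 2-of-3 to $g^*h^*Z\to h^*Z\to Z$. In the case where $h$ and $hg$ lie in $\Sigma$, we also use that by (1) every covering of $B'$ is of the form $h^*Z$.

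Next, let $g\colon B\to B'$ be a map in $\PS(\cK^{\xint})$ that is inverted by $i^*$. We show that $j_!g\in\Sigma$. Condition (1) follows from the second equivalence of Lemma~\ref{lem:free}, which is compatible with base change. By the same lemma every covering of $j_!B'$ has the form $j_!V$, and by \eqref{eq:fibre} its pullback along $j_!g$ is $j_!(g^*V)$. The map $g^*V\to V$ is inverted by $i^*$, so (2) follows from Remark~\ref{rmk:basic}.

In particular $\Sigma$ contains the maps $j_!i_!|X|\to yX$, and therefore all $L$-equivalences \cite[Proposition 5.5.4.15]{HTT}. Apply this to $B\to LB$. By (1), a covering $Z\to B$ is pulled back from a unique covering $Z'\to LB$. Here $Z'$ is Segal by Remark~\ref{rmk:cov}, and $Z\to Z'$ is an $L$-equivalence by (2). Hence $Z'\simeq LZ$.
\end{proof}

\begin{corollary}\label{cor:cov}
Let $\cK$ be sound and $T=T_{\cK}$.
\begin{enumerate}[(i)]
\item For $Y\in\PS(\cE)$, the functor $F$ induces an equivalence $\PS(\cE)_{/Y}\simeq\Cov(FY)$, with inverse $Z\mapsto Y\times_{TY}UZ$.
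\item If $Z\to B$ is an equifibered map of Segal spaces, then the counit induces an equivalence $FUZ\to FUB\times_BZ$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), recall that $F\simeq Lj_!i_*$ and combine Lemma~\ref{lem:free} for $B=i_*Y$ with Proposition~\ref{prop:descent}. The map in (ii) is a morphism in $\Cov(FUB)$. By a triangle identity, the inverse equivalence in (i) takes it to the identity of $UZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
Let $\cK$ be sound. By Corollary~\ref{cor:cov}(i) and Remark~\ref{rmk:cov}, the functor $F\colon\PS(\cE)\to\PS(\cK)_{/F*}$ preserves limits. The forgetful functor from the slice preserves weakly contractible limits, so $F$ and $T$ preserve these too. We already know that $T$ is accessible.

To see that a natural transformation is cartesian, it suffices to check the naturality squares for the maps $Y\to *$. For the unit, Corollary~\ref{cor:cov}(i) gives $Y\simeq *\times_{T*}TY$. For the multiplication, apply Corollary~\ref{cor:cov}(ii) to $FY\to F*$. Thus $T$ is polynomial.

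Now let $f\colon\cK\to\cK'$ be a Segal morphism of sound patterns; we also write $f$ for its restriction to elementary objects. The mate transformation is the composite
\[ Ff^*Y\to Ff^*U'F'Y\simeq FUf^*F'Y\to f^*F'Y . \]
The first map is cartesian in $Y$, because the unit of $T_{\cK'}$ is cartesian and $Ff^*$ preserves pullbacks. The second is cartesian by Corollary~\ref{cor:cov}(ii), since $f^*F'Y\to f^*F'*$ is an equifibered map of Segal spaces. So $\fM(f)$ lies in $\Poly$.
\end{proof}

Two further consequences will be needed in the next section.

\begin{corollary}\label{cor:generic}
Let $\cK$ be sound and $T=T_{\cK}$.
\begin{enumerate}[(i)]
\item If $\phi\colon X\actto X'$ is active, then the map $|X|\to T|X'|$ adjoint to $\Lambda\phi$ is generic.
\item If $f\colon\cK_0\to\cK$ is a Segal morphism, then so is $f^{\xint}\colon\cK_0^{\xint}\to\cK^{\xint}$.
\end{enumerate}
\end{corollary}
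\begin{proof}
(i) We have $\Map(|X|,TY)\simeq FY(X)$, and likewise for $X'$. Let $b\in F{*}(X')$ be the point $|X'|\to *\to T*$. We must show that the composite
\[ \Map(|X'|,Y)\to(FY)_b\to(FY)_{\phi^*b} \]
is an equivalence. The first map is an equivalence because the unit is cartesian, and the second because $FY\to F*$ is equifibered.

(ii) We must show that $\Map(-,Y)$ inverts $f_!|X|\to|fX|$ for all $Y\in\PS(\cE)$ and $X\in\cK_0$. As $f$ is a Segal morphism, this holds when $Y=UZ$ with $Z$ Segal. The general case follows since $Y\simeq *\times_{T*}TY$ is a limit of such objects.
\end{proof}

\section{Sound Patterns from Polynomial Monads}\label{sec:strings}

In this section we prove the rest of Theorem~\ref{thm:A}. The Kleisli \icat{} of a polynomial monad on $\PS(\cE)$ has a factorization system. However, its equivalences are all inert and need not come from $\PS(\cE)$, so using it as a pattern changes the elementary objects. To keep track of $\cE$ we pass through an intermediate structure.

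\begin{definition}
A \emph{framed pattern} consists of
\begin{itemize}
\item a small \icat{} $\Theta$ with a factorization system of active and inert morphisms,
\item an essentially surjective right fibration $u\colon\cA\to\Theta^{\xint}$ with $\cA$ small,
\item a full subcategory $\cE\subseteq\cA$.
\end{itemize}
We put $|A|:=\Map_{\cA}(-,A)|_{\cE}$, and call $Y\in\PS(\Theta)$ \emph{Segal} if $Y(uA)\simeq\lim_{E\to A}Y(uE)$ for all $A\in\cA$. Since $\cA_{/A}\simeq\Theta^{\xint}_{/uA}$, an active map $\phi\colon uA\actto uB$ induces $\phi_!\colon\cA_{/A}\to\cA_{/B}$. The framed pattern is \emph{sound} if $\colim_{E\to A}|\phi_!E|\simeq|B|$ for all such $\phi$.

A \emph{Segal morphism} of framed patterns is a map of diagrams $\cE\to\cA\to\Theta$ that preserves active morphisms, and along which Segal presheaves restrict to Segal presheaves. A pattern is a framed pattern with $u=\id$.
\end{definition}

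Let $T=(\cE,\cC)$ be polynomial, and let $\Kl(T)\subseteq\cC$ be the full subcategory of free algebras. We use the following facts from \cite{CH}.
\begin{enumerate}[(K1)]
\item $\Kl(T)$ has a factorization system in which $FA\to FB$ is active exactly when its adjoint $A\to TB$ is generic \cite[Theorem 12.1, Lemma 12.16]{CH}.
\item The functor $F$ induces equivalences $\PS(\cE)_{/A}\simeq\Kl(T)^{\xint}_{/FA}$ \cite[Proposition 13.2]{CH}. In particular, the inert maps are the free maps up to equivalence.
\item For a morphism $(f,\Psi)$ in $\Poly$, the functor $\Psi$ preserves active and inert maps \cite[Proposition 11.17(i) and the proof of Lemma 11.18]{CH}.
\end{enumerate}

\begin{lemma}\label{lem:framed}
Let $T$ be polynomial, and let $\cA$ and $\Theta$ be as in either case of Theorem~\ref{thm:nerve}. Then $\cE\subseteq\cA\xrightarrow{F}\Theta^{\xint}$ is a sound framed pattern, and its Segal presheaves are the models.
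\end{lemma}
\begin{proof}
We first check that if $A\in\cA$ and $A\to TB$ is generic, then $B\in\cA$. For $\cU(T)^{\op}$ this is \cite[Proposition 11.10]{CH}. For $\PS(\cE)^\kappa$ it holds because $\Map(B,-)\simeq\Map_{/T*}(A,T(-))$ preserves $\kappa$-filtered colimits.

It follows that the factorization system restricts to $\Theta$. Since equivalences are active, it also follows that $FB\in\Theta$ implies $B\in\cA$. Thus (K2) restricts to $\cA_{/A}\simeq\Theta^{\xint}_{/FA}$, which says that $\cA\to\Theta^{\xint}$ is a right fibration.

Let $\phi\colon FA\actto FB$ be active. By (K1) and (K2), for $A'\to A$ and $Y\to B$ in $\PS(\cE)$ we have
\[ \Map_{/B}(\phi_!A',Y)\simeq\Map_{/FB}(FA',FY). \]
The right-hand side takes colimits in $A'$ to limits. Hence $\colim_{E\to A}\phi_!E\simeq\phi_!A\simeq B$, which is soundness. The last statement is the definition of a model.
\end{proof}

We now turn a framed pattern into a pattern with the same elementary objects.

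\begin{construction}\label{con:strings}
Given a framed pattern, let $\cD_n$ be the full subcategory of $\Fun([n],\Theta)\times_{\Theta^{n+1}}\cA^{n+1}$ on the strings of active maps
\[ B=(uB_0\actto uB_1\actto\cdots\actto uB_n). \]
These form a simplicial \icat{} with $\cD_0\simeq\cA$ and $\cD_n\simeq\cD_1\times_{\cA}\cdots\times_{\cA}\cD_1$. Let $\cT=\Str(\Theta)\to\simp$ be the corresponding cartesian fibration. A morphism $([n],B)\to([m],C)$ in $\cT$ is a pair of $\alpha\colon[n]\to[m]$ and $\xi\colon B\to\alpha^*C$. We call it
\begin{itemize}
\item \emph{inert} if $\alpha$ is the inclusion of a final segment,
\item \emph{active} if $\alpha(0)=0$ and $\xi$ is an equivalence.
\end{itemize}
We regard $\cA$ as the fibre over $[0]$, and take the objects of $\cE$ as elementary.

There is a last vertex functor $\lambda\colon\cT\to\Theta$. It takes $([n],B)$ to $uB_n$, and $(\alpha,\xi)$ to $uB_n\intto uC_{\alpha(n)}\actto uC_m$. Formally, $\cT$ maps to the cartesian fibration for $[n]\mapsto\Fun([n],\Theta)$, whose pullback to the cocartesian fibration for $[n]\mapsto[n]$ has an evaluation functor to $\Theta$ \cite[Proposition 7.3]{GHN}. We restrict this along the section $[n]\mapsto n$. Both $\cT$ and $\lambda$ are natural in the framed pattern.
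\end{construction}

\begin{proposition}\label{prop:strings}\
\begin{enumerate}[(i)]
\item $\cT$ is a pattern with elementary objects $\cE$ and arities $|([n],B)|\simeq|B_n|$. It is sound if the framed pattern is sound.
\item The functor $\lambda^*$ is an equivalence from the Segal presheaves on $\Theta$ to $\Seg(\cT)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Evaluation at the first vertex is a right fibration $\cD_n\to\cA$. It suffices to check this for $n=1$. There, a lift of $B_0\to C_0$ with target $uC_0\actto uC_1$ is the same as a factorization of $uB_0\to uC_1$, because $\cA_{/C_1}\simeq\Theta^{\xint}_{/uC_1}$. Such lifts are thus unique.

Given $(\alpha,\xi)\colon([n],B)\to([m],C)$, write $\alpha$ in the unique way as $[n]\xrightarrow{\beta}[l]\xrightarrow{\iota}[m]$, where $\beta(0)=0$ and $\iota$ is the inclusion of a final segment. The space of active--inert factorizations of $(\alpha,\xi)$ is the fibre at $\xi$ of
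\[ \beta^*\colon(\cD_l)_{/\iota^*C}\to(\cD_n)_{/\alpha^*C}. \]
Evaluation at the first vertex identifies both sides with $\cA_{/C_{\alpha(0)}}$, so this fibre is contractible. Both classes are closed under composition and contain the equivalences, so $\cT$ is a pattern.

Let $\cT'\subseteq\cT$ be the wide subcategory over the maps in $\simp$ that preserve the last vertex. It contains all inert maps. Since $[0]$ is initial for such maps, the inclusion $\cA\to\cT'$ has a right adjoint $\ell$, with $\ell([n],B)=B_n$ and inert counit
\[ w_B\colon([0],B_n)\to([n],B). \]
This gives the formula for the arities. The functor $\lambda$ preserves active and inert maps, and $\lambda|_{\cT'}\simeq u\ell$. So for an active map $\phi$ in $\cT$, the diagram $E\mapsto|\phi_!E|$ agrees with $E\mapsto|(\lambda\phi)_!E|$. Soundness of $\cT$ therefore follows from that of $\Theta$.

(ii) Let $W$ be the class of the maps $w_B$. By the formula for the arities, $Y\in\PS(\cT)$ is Segal if and only if it inverts $W$ and $Y|_{\cA}$ is right Kan extended from $\cE$. It is thus enough to verify the hypothesis of Lemma~\ref{lem:loc} for $\lambda$ and $W$.

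Suppose $Y$ inverts $W$. As $\lambda^*\lambda_*Y$ also inverts $W$, we need only check the counit at objects $A\in\cA$. There it is the projection
\[ \lim_{(\cT_{/uA})^{\op}}Y\to Y([0],A),\qquad\text{where }\cT_{/uA}:=\cT\times_\Theta\Theta_{/uA}. \]
Put $\cT'_{/A}:=\cT'\times_{\cA}\cA_{/A}$. We claim that the functor $\rho\colon\cT'_{/A}\to\cT_{/uA}$ has a left adjoint.

Given $([n],B)$ and a map $uB_n\to uA$, factor the latter as $uB_n\actto uB_{n+1}\intto uA$ with $B_{n+1}\in\cA_{/A}$. This gives an object $([n+1],B^+)$ of $\cT'_{/A}$, and a map from $([n],B)$ to its image under $\rho$. For $([m],C)\in\cT'_{/A}$ we get a map
\[ \Map_{\cT'_{/A}}\bigl(([n+1],B^+),([m],C)\bigr)\to\Map_{\cT_{/uA}}\bigl(([n],B),([m],C)\bigr). \]
Each $\alpha\colon[n]\to[m]$ has a unique extension to $[n+1]$ that preserves the last vertex. Using $\cD_{n+1}\simeq\cD_n\times_{\cA}\cD_1$, we see that over $\alpha$ the map above is a base change of
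\[ \Map_{\cA_{/A}}(B_{n+1},C_m)\to\Map_{\Theta_{/uA}}(uB_n,uC_m). \]
This is an equivalence, since $uB_{n+1}$ is the reflection of $uB_n$ into $\Theta^{\xint}_{/uA}\simeq\cA_{/A}$. The claim follows.

Right adjoints are cofinal, so we may compute the limit of $Y$ over $\cT'_{/A}$ instead. There $Y$ is pulled back along $\ell\colon\cT'_{/A}\to\cA_{/A}$, because it inverts $W$. This functor is again a right adjoint, and $\cA_{/A}$ has a terminal object. Hence the limit is $Y([0],A)$, as required.
\end{proof}

By naturality of $\lambda$, the proposition shows that $\Str$ takes Segal morphisms of framed patterns to Segal morphisms of patterns.

\begin{example}
For a group $G$ and $T=G\times(-)$, taking $\cA=\cU(T)^{\op}=*$ gives $\Theta\simeq BG$. Then $\cT$ is the category of simplices of the nerve of $G$. It has one elementary object, all of its arities are contractible, and its Segal spaces are the $G$-spaces.
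\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii) and (iii)]
Fix $\kappa$. For $T=(\cE,\cC)$ in $\Poly_\kappa$, let $\Theta_\kappa(T)$ be the framed pattern of Lemma~\ref{lem:framed} with $\cA=\PS(\cE)^\kappa$. A morphism $(f,\Psi)$ induces a map of framed patterns, by (K3) and because $f_!$ preserves $\kappa$-compact objects. This is a Segal morphism, since the model given by an algebra $C$ restricts to the model given by $\Phi C$. We obtain a functor
\[ \fS:=\Str\circ\,\Theta_\kappa\colon\Poly_\kappa\to\Snd_\kappa . \]
The natural functor $\fS T\xrightarrow{\lambda}\Theta_\kappa(T)\subseteq\cC$ extends to a left adjoint $\PS(\fS T)\to\cC$. By Theorem~\ref{thm:nerve} and Proposition~\ref{prop:strings}, its right adjoint is an equivalence onto $\Seg(\fS T)$. This gives a natural equivalence $\Seg(\fS T)\simeq\cC$ under $\cE$, that is, $\fM\fS\simeq\id$. Part (ii) follows.

Now let $\cK\in\Snd_\kappa$. By Corollary~\ref{cor:generic}(ii), the sequence of Segal morphisms $\cE\to\cK^{\xint}\to\cK$ is functorial in $\cK$. Applying the natural transformation $\Lambda$ to it gives a natural map
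\[ (\cE\to\cK^{\xint}\to\cK)\longrightarrow\bigl(\cE\to\PS(\cE)\xrightarrow{F}\Seg(\cK)\bigr), \]
where we use the equivalence $\PS(\cE)\simeq\Seg(\cK^{\xint})$ induced by $i$. Its middle component is $X\mapsto|X|$. It lands in $\Theta_\kappa(T_{\cK})$, and it preserves active maps by Corollary~\ref{cor:generic}(i). The model given by $Z\in\Seg(\cK)$ restricts to $Z$ itself. So we have a Segal morphism of framed patterns that is an equivalence on elementary objects and on Segal presheaves. We therefore get a natural zigzag
\[ \cK\xleftarrow{\ \lambda\ }\Str(\cK)\longrightarrow\fS\fM(\cK) \]
in $\Snd_\kappa$, and by Proposition~\ref{prop:strings} both maps are inverted by $\fM$. By Lemma~\ref{lem:DK}, $\Snd_\kappa\to\Poly_\kappa$ is a Dwyer--Kan localization, and so is the union of these functors over all $\kappa$.
\end{proof}

\section{Completion of Polynomial Monads}\label{sec:completion}

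We now apply Theorem~\ref{thm:A} to the canonical pattern of \cite{CH}, and prove Theorem~\ref{thm:C}.

\begin{notation}
Let $T=(\cE,\cC)$ be polynomial. Let $\overline{\cE}$ be the full subcategory of $\Kl(T)^{\xint}$ on the objects $FE$ with $E\in\cE$, and let $e\colon\cE\to\overline{\cE}$ be induced by $F$. The monad $T$ is \emph{complete} if $e$ is an equivalence \cite[Definition 15.1]{CH}.

For $\cA$ and $\Theta$ as in Lemma~\ref{lem:framed}, we write $\overline\Theta$ for $\Theta$ regarded as an ordinary pattern with elementary objects $\overline{\cE}$. When $\cA=\cU(T)^{\op}$, this is by definition $\cW(T)^{\op}$.
\end{notation}

\begin{proposition}\label{prop:canon}
For $A\in\cA$, the arity of $FA$ in $\overline\Theta$ is $e_!A$. The pattern $\overline\Theta$ is sound, and its Segal spaces are the models, so that $\Seg(\overline\Theta)\simeq\cC$.
\end{proposition}
\begin{proof}
We show that $\cE_{/A}\to\overline{\cE}_{/FA}$ is cofinal. By (K2), the target is the full subcategory of $\PS(\cE)_{/A}$ on the maps $B\to A$ such that $FB\simeq FE$ for some $E\in\cE$. For such $B$, (K2) also gives $\PS(\cE)_{/B}\simeq\PS(\cE)_{/E}$. Mapping out of the terminal object of $\PS(\cE)_{/B}$ therefore preserves colimits. Writing $B$ as a colimit of representables, we conclude that it is a retract of one. Hence
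\[ \colim_{E'\in\cE_{/A}}\Map_{/A}(B,E')\simeq\Map_{/A}(B,A)\simeq *, \]
which gives cofinality by \cite[Theorem 4.1.3.1]{HTT}.

It follows that $|FA|\simeq\colim_{E\to A}y(eE)\simeq e_!A$, and that the Segal condition at $FA$ is the condition for a model. For an active map $\phi\colon FA\actto FB$, cofinality identifies the colimit in Definition~\ref{def:sound} with $\colim_{E\to A}e_!\phi_!E$. This is $e_!B$ by Lemma~\ref{lem:framed}, so $\overline\Theta$ is sound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i) and (ii)]
Part (i) is contained in Proposition~\ref{prop:canon}. That proposition also shows that $\widehat T=\fM(\overline\Theta)=(\overline{\cE},\cC)$ does not depend on the choice of $\cA$. This monad is polynomial by Theorem~\ref{thm:A}(i).

By (K3), a morphism $T\to T'$ in $\Poly$ takes the subcategory $\overline{\cE}\subseteq\cC$ into $\overline{\cE}{}'\subseteq\cC'$. So $T\mapsto\widehat T$ is a functor to $\Acc$, with a natural map $\tau_T=(e,\id_{\cC})\colon T\to\widehat T$. For large $\kappa$, the maps $\widehat T\to\widehat T{}'$ and $\tau_T$ are obtained by applying $\fM$ to the Segal morphisms of sound patterns
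\[ \overline\Theta_\kappa(T)\to\overline\Theta_\kappa(T'),\qquad \lambda\colon\Str(\Theta_\kappa(T))\to\overline\Theta_\kappa(T). \]
They therefore lie in $\Poly$.

The functor $\Kl(T)\to\Kl(\widehat T)$ is an inclusion of full subcategories of $\cC$. It preserves active and inert maps by (K3), so by uniqueness of factorizations it also reflects inert maps. Thus $T$ and $\widehat T$ determine the same subcategory $\overline{\cE}$ of $\cC$. This means that $\widehat T$ is complete, and that both $\tau_{\widehat T}$ and $\widehat{\tau_T}$ are equivalences. Since $\tau_T$ is an equivalence exactly when $T$ is complete, part (ii) follows from \cite[Proposition 5.2.7.4]{HTT}.
\end{proof}

Part (iii) consists of the next proposition and example.

\begin{proposition}\label{prop:complete}
If $T$ is complete, then $\cW(T)$ is extendable.
\end{proposition}
\begin{proof}
Take $\cA=\cU(T)^{\op}$. We claim that a map $g\colon FA\to FB$ in $\Theta$ is inert if its restrictions $FE\to FB$ along all $E\to A$ are inert. Let $\phi\colon FA\actto FA'$ be the active part of $g$. The hypothesis says that each $FE\actto F\phi_!E$ is an equivalence. By soundness $\phi$ is the colimit of these maps in $\cC$, so it is an equivalence too.

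Since $FA\simeq\colim_{E\to A}FE$, the claim and Proposition~\ref{prop:canon} give
\[ \Map_{\Theta^{\xint}}(FA,FB)\simeq\lim_{E\to A}\Map_{\Theta^{\xint}}(FE,FB)\simeq\Map(A,e^*e_!B). \]
Under this equivalence the map from $\Map(A,B)$ is induced by the unit $B\to e^*e_!B$. So if $T$ is complete, then $\cA\to\Theta^{\xint}$ is an equivalence.

By the second assertion of \cite[Theorem 11.15]{CH}, left Kan extension along $\cA\to\Theta$ takes $\Map(-,Y)|_{\cA}$ to $\Map(-,FY)|_{\Theta}$. For $Y=*$ this shows that $\Act\simeq j_!(*)$ is Segal. As $\overline\Theta$ is sound, it is extendable by Remark~\ref{rmk:ext}.
\end{proof}

\begin{example}\label{ex:counter}
Let $\mathcal{G}=\PS([0]\rightrightarrows[1])$ be the \icat{} of graphs. Let $T_0$ be the free category monad on $\mathcal{G}$, that is, the polynomial monad of the usual pattern $\simp$. Let $\Gamma$ be the graph $\bullet\to\bullet\to\bullet$. The slice $\mathcal{G}_{/\Gamma}$ is a presheaf \icat{}. Composing the adjunction $\mathcal{G}_{/\Gamma}\rightleftarrows\mathcal{G}$ with the free--forgetful adjunction for $T_0$ gives a monad
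\[ T(Y)=\Gamma\times T_0(Y) \]
on $\mathcal{G}_{/\Gamma}$. Both functors in the first adjunction are accessible and preserve weakly contractible limits, and its unit and counit are cartesian. Hence $T$ is polynomial.

We have $\Map_{/\Gamma}(Y,TY')\simeq\Map(Y,T_0Y')$, so $\Kl(T)$ is a full subcategory of $\Kl(T_0)$. Given $Y\to T_0Y'$ with $Y'$ over $\Gamma$, consider its generic factorization $Y\to T_0Y''\to T_0Y'$. Then $Y''$ lies over $\Gamma$. By \cite[Lemma 11.3]{CH} we have $\Map_{/\Gamma}(Y'',Z)\simeq\Map_{/T_0\Gamma}(Y,T_0Z)$ for all $Z$ over $\Gamma$, so this is also the $T$-generic factorization.

The objects of $\cU(T)$ are therefore the linear graphs equipped with a map to $\Gamma$, and these have length at most $2$. It follows that $\cW(T)^{\op}$ is the full subcategory $\simp_{\le2}\subseteq\simp$, with the usual factorization system and with elementary objects $[0]$ and $[1]$. Counting endpoint-preserving maps in $\simp_{\le 2}$, we find that $\Act([0])$, $\Act([1])$, and $\Act([2])$ are sets with $1$, $3$, and $6$ elements. The Segal condition would require $\Act([2])$ to have $9$ elements. So $\cW(T)$ is not extendable.
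\end{example}

\begin{remark}\label{rmk:error}
The step that fails in the proof of \cite[Corollary 13.9]{CH} is \cite[Proposition 13.7]{CH}. For $T=G\times(-)$, the functor asserted there to be coinitial is the inclusion of a point in the set $G$. The equivalence between saturated patterns and complete polynomial monads \cite[Theorem 15.8]{CH} needs the extendability of $\cW(T)$ only for complete $T$, and this is provided by Proposition~\ref{prop:complete}.
\end{remark}

\section{Patterns from Accessible Monads}\label{sec:general}

In this final section we prove Theorem~\ref{thm:B}. To compare an arbitrary pattern with the one we construct from its monad, we carry out the construction relative to a given pattern.

\begin{definition}
Let $\cR_\kappa$ be the following \icat{}. An object consists of a pattern $\cK\in\Patt_\kappa$, a presentable \icat{} $\cC$, and a functor $\Lambda\colon\cK\to\cC$, such that
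\begin{enumerate}[(1)]
\item the colimit-preserving extension $F\colon\PS(\cE)\to\cC$ of $\Lambda|_{\cE}$ is an object of $\Acc_\kappa$,
\item $\Map(\Lambda(-),C)$ is Segal for all $C\in\cC$, or equivalently $F|X|\simeq\Lambda X$ for all $X\in\cK$.
\end{enumerate}
A morphism is a commutative square formed by a Segal morphism and a functor in $\PrL$.
\end{definition}

Every $\cK\in\Patt_\kappa$ gives an object $(\cK,\Seg(\cK))$ of $\cR_\kappa$. Every monad $(\cE,\cC)\in\Acc_\kappa$ also gives one, if we regard $\cE$ as a pattern in which all maps are inert and all objects are elementary.

\begin{proposition}\label{prop:Q}
There is a functor $\cQ\colon\cR_\kappa\to\Patt_\kappa$, together with
\begin{itemize}
\item a natural Segal morphism $\cK\to\cQ(\cK,\cC)$ that is an equivalence on elementary objects,
\item a natural extension $q\colon\cQ(\cK,\cC)\to\cC$ of $\Lambda$,
\end{itemize}
such that $C\mapsto\Map(q(-),C)$ is an equivalence $\cC\simeq\Seg(\cQ(\cK,\cC))$.
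\end{proposition}

The idea is that an algebra structure on $Y$ extends every map $A\to Y$ along the unit $A\to TA$, compatibly with Kleisli composition. We would like to adjoin an object of arity $A$ for each $A$, and to declare all Kleisli maps active. Two things prevent this from being a factorization system. First, a composite of non-invertible Kleisli maps may be invertible; we avoid this by adding a level in $\NN$ that such maps must raise. Second, the unit law identifies an active map with an inert one; we keep the two distinct and join them by a cylinder.

\begin{notation}
An \icat{} over $\Delta^1$ with fibres $\cX$ and $\cY$ is the same as a functor $M\colon\cY\to\PS(\cX)$, where $M(b)(x)$ is the space of maps $x\to b$; we call it the \emph{collage} of $M$. A functor from the collage to $\cZ$ consists of functors $g\colon\cX\to\cZ$ and $h\colon\cY\to\cZ$ and a natural map $M(b)(x)\to\Map(gx,hb)$. See \cite[\S 2.3.1]{HTT} and \cite{AF}. In particular, a presheaf on the collage is a triple
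\[ \bigl(Z\in\PS(\cX),\ Y\in\PS(\cY),\ Y\to\Map(M(-),Z)\bigr). \]
Given $g$ and $h$, the collage of $b\mapsto\Map(g(-),hb)$ is the relative join
\[ \cX\star_{\cZ}\cY:=(\cX\star\cY)\times_{\cZ\star\cZ}(\cZ\times\Delta^1), \]
which is functorial in the cospan.
\end{notation}

\begin{notation}
Let $\GG\subseteq\simp$ be the full subcategory on $[0]$ and $[1]$, and let $v_0,v_1\colon[0]\to[1]$ be the two vertices. We make $\GG$ a pattern with elementary object $[0]$, in which the inert maps are $v_1$ and the identities, and the active maps are those that preserve $0$. The only map in neither class factors as $[1]\actto[0]\intto[1]$.

For $k=0,1$, let $\GG_k$ be the collage of $y[k]\colon *\to\PS(\GG)$. For an \icat{} $\cX$ over $\Delta^1$ put $\cX\langle k\rangle:=\cX\times_{\Delta^1}\GG_k$. If $\cX$ is the collage of $M$, this is the collage of the external product $M\boxtimes y[k]$. The vertex $v_0$ induces $\cX\langle0\rangle\to\cX\langle1\rangle$, and $[1]\to[0]$ induces a retraction of it.
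\end{notation}

\begin{construction}\label{con:Q}
Fix $(\cK,\cC)\in\cR_\kappa$. Let $\cA=\PS(\cE)^\kappa$, and let $\Theta\subseteq\cC$ be as in Theorem~\ref{thm:nerve}. By condition (2), $\Lambda$ takes values in $\Theta$.

Write $J\cX=\cX\star\cX\star\cdots$ for the join of $\NN$ copies of $\cX$, which receives a natural functor from $\cX\times\NN$ (with $\NN$ regarded as a poset). Define
\[ \cB:=J(\cA^{\simeq})\times_{J\Theta}(\Theta\times\NN), \]
with projection $\pi\colon\cB\to\Theta$. The objects of $\cB$ are pairs $b=(A_b,k)$ with $A_b\in\cA$ and $k\in\NN$, and
\[
\Map_{\cB}((A,k),(A',k'))\simeq
\begin{cases}
\Map_{\Theta}(FA,FA') & k<k',\\
\Map_{\cA^{\simeq}}(A,A') & k=k',\\
\emptyset & k>k'.
\end{cases}
\]
In particular, a composite in $\cB$ is invertible only if both factors are. Put
\[ \cJ:=\cE\star_{\cA}\cB^{\simeq},\qquad \cN:=\cK\star_{\Theta}\cB. \]
The functor $F$ induces $\cJ\to\cN$, and we define $\cQ=\cQ(\cK,\cC)$ as the pushout of \icats{}
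\[ \cQ:=\cN\langle0\rangle\amalg_{\cJ\langle0\rangle}\cJ\langle1\rangle . \]
The retraction $\cJ\langle1\rangle\to\cJ\langle0\rangle$ gives a functor $q\colon\cQ\to\cN\langle0\rangle\to\cN\to\Theta$. We include $\cK$ in $\cQ$ as $\cK\times\{[0]\}$. All of this is built from limits, colimits, and joins, and so is functorial on $\cR_\kappa$.
\end{construction}

\begin{remark}\label{rmk:M}
We can describe $\cQ$ explicitly. Define functors $N,G\colon\cB\to\PS(\cK)$ by
\[ N(b):=\Map(\Lambda(-),\pi b),\qquad G(b):=\colim_{(b'\to b)\in(\cB_{/b})^{\simeq}}j_!i_!A_{b'}. \]
Thus $\cN$ is the collage of $N$, and $G$ is the left Kan extension of $b\mapsto j_!i_!A_b$ along $\cB^{\simeq}\to\cB$. The units $A_b\to TA_b\simeq UN(b)$ induce a map $G\to N$. By the universal property of collages, $\cQ$ is the collage of the mapping cylinder
\[ M:=(N\boxtimes y[0])\amalg_{G\boxtimes y[0]}(G\boxtimes y[1])\colon\ \cB\to\PS(\cK\times\GG), \]
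glued along $v_0$. Evaluating, we get
\begin{equation}\label{eq:M}
 M(b)(X,[n])\simeq N(b)(X)\amalg\coprod_{\sigma\colon[n]\to[1],\ \sigma\neq0}G(b)(X).
\end{equation}
The equivalences form a contractible component of $(\cB_{/b})^{\simeq}$, so $G(b)$ splits as $j_!i_!A_b\amalg G'(b)$. A non-invertible map $b\to c$ takes all of $G(b)$ into $G'(c)$.
\end{remark}

\begin{lemma}\label{lem:Qpattern}
The \icat{} $\cQ$ has a pattern structure that extends the product pattern $\cK\times\GG$ and has the same elementary objects $\cE\times\{[0]\}$. Its arities are $|(X,[n])|\simeq|X|$ and $|b|\simeq A_b$. Morphisms in $\cR_\kappa$ induce functors that preserve this structure.
\end{lemma}
\begin{proof}
Write $i'$ and $j'$ for the standard inclusions of the pattern $\cK\times\GG$. Let $R(b)\subseteq M(b)$ consist of the summands $j_!i_!A_b$ in \eqref{eq:M} for which $\sigma$ is constant with value $1$. This is a subpresheaf, and
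\[ R(b)\simeq j_!i_!A_b\boxtimes y[0]\simeq j'_!i'_!A_b . \]
By \eqref{eq:jshriek}, the unit identifies $i'_!A_b$ with a union of components of $j'^*R(b)$. We declare the following maps of $\cQ$ to be
\begin{itemize}
\item \emph{inert}: the inert maps of $\cK\times\GG$, the equivalences of $\cB$, and the maps $x\to b$ that lie in $i'_!A_b(x)$;
\item \emph{active}: the active maps of $\cK\times\GG$, all maps of $\cB$, and the maps $x\to b$ that do not lie in $R(b)(x)$.
\end{itemize}
Inert maps are closed under composition, because $i'_!A_b$ is a presheaf on $(\cK\times\GG)^{\xint}$ and is natural in $b\in\cB^{\simeq}$.

For active maps, note that $x\to b$ is active exactly when it lies in $N(b)$, or in a copy of $G'(b)$, or in a summand with $\sigma(0)=0$. The union of these parts is stable under precomposition with active maps of $\cK\times\GG$, since those preserve $0$ in the $\GG$-coordinate. It is stable under equivalences of $\cB$. Finally, a non-invertible map $b\to c$ takes all of $M(b)$ into $N(c)$ and the copies of $G'(c)$. So active maps are closed under composition.

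A map in $\cK\times\GG$ or in $\cB$ can only factor within that subcategory, where it does so uniquely. Consider a map $g\colon x\to b$. Its factorizations through an object of $\cB$ form a contractible space if $g$ is active, and an empty one otherwise. Its factorizations through an object of $\cK\times\GG$ form the fibre at $g$ of
\[ \colim_{(x\actto x')\in\Act(x)}i'_!A_b(x')\simeq R(b)(x)\hookrightarrow M(b)(x). \]
This fibre is empty if $g$ is active, and contractible otherwise. Thus we have a factorization system.

There is a unique inert map $[0]\to[n]$ in $\GG$, and $i'^*i'_!A_b\simeq A_b$; this gives the arities. A morphism in $\cR_\kappa$ induces a functor $\cB\to\cB'$ over $\NN$, which is therefore conservative. Hence it respects the decomposition \eqref{eq:M} and the splitting of $G$. It also respects the subobjects $i'_!A_b$, by naturality of the unit. So it preserves both classes of maps.
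\end{proof}

\begin{lemma}\label{lem:shift}
The functor $\pi^*\colon\PS(\Theta)\to\PS(\cB)$ is fully faithful. Its image consists of the presheaves that invert the \emph{shift maps} $(A,k)\to(A,k+1)$ lying over the identity of $FA$.
\end{lemma}
\begin{proof}
The description of the mapping spaces in $\cB$ shows that $\pi^*y(FA)\simeq\colim_{m\geq k}y(A,m)$, the colimit being along the shift maps. Hence $\pi^*\pi_*Y(A,k)\simeq\lim_{m\geq k}Y(A,m)$. This is $Y(A,k)$ if $Y$ inverts the shift maps, so Lemma~\ref{lem:loc} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
Let $\pr\colon\cK\times\GG\to\cK$ be the projection. Since $\GG$ has a terminal object, $\pr^*$ is fully faithful. Its left adjoint satisfies $\pr_!(H\boxtimes y[k])\simeq H$, so the retraction of the cylinder gives an equivalence $\pr_!M\simeq N$. For $Z_0\in\PS(\cK)$ we thus have
\[ \Map(M(-),\pr^*Z_0)\simeq\Map(N(-),Z_0)\simeq\pi^*\Lambda_*Z_0, \]
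where we regard $\Lambda$ as a functor $\cK\to\Theta$. Together with Lemma~\ref{lem:shift}, this identifies the full subcategory of presheaves on $\cQ$ of the form $(\pr^*Z_0,\pi^*Y_0,-)$ with the \icat{} of triples
\[ \bigl(Z_0\in\PS(\cK),\ Y_0\in\PS(\Theta),\ \beta\colon\Lambda^*Y_0\to Z_0\bigr). \]
Under this identification $q^*Y_0$ is the triple $(\Lambda^*Y_0,Y_0,\id)$. So $q^*$ is fully faithful, and its image consists of the triples where $\beta$ is an equivalence.

Now let $(Z,Y,-)$ be any presheaf on $\cQ$. The Segal conditions at the objects of $\cK\times\GG$ say that $Z(-,[0])$ is Segal and that $Z$ inverts the maps $(\id,v_1)$. Equivalently, $Z\simeq\pr^*Z_0$ with $Z_0\in\Seg(\cK)$. Assume this. The retraction $M\to N$ takes the inert maps from elementary objects to $b$ to the unit $A_b\to UN(b)$. So the Segal map at $b$ is the composite
\[ Y(b)\to\Map(N(b),Z_0)\to\Map(A_b,UZ_0), \]
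where the second map is restriction along this unit. These maps commute with the shift maps. Hence if the presheaf is Segal, then $Y\simeq\pi^*Y_0$ by Lemma~\ref{lem:shift}.

It remains to decide when a triple $(Z_0,Y_0,\beta)$ with $Z_0$ Segal is a Segal space on $\cQ$. The condition is that for all $A\in\cA$ the composite
\[ Y_0(FA)\to\lim_{E\to A}Y_0(FE)\simeq\Map(A,U\Lambda^*Y_0)\xrightarrow{\ U\beta\ }\Map(A,UZ_0) \]
is an equivalence. The first map is an equivalence when $A$ is representable. So the condition holds if and only if $U\beta$ is an equivalence and $Y_0$ is a model.

If $Y_0$ is a model, then $\Lambda^*Y_0$ is Segal, by Theorem~\ref{thm:nerve} and condition (2). In that case $U\beta$ is an equivalence exactly when $\beta$ is one. We conclude that the Segal spaces on $\cQ$ are the presheaves $q^*Y_0$ with $Y_0$ a model. By Theorem~\ref{thm:nerve}, this gives the equivalence $\cC\simeq\Seg(\cQ)$.

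This description and the naturality of $q$ show that $\cK\to\cQ$ and the functors induced by morphisms of $\cR_\kappa$ are Segal morphisms. The arities of $\cQ$ are $\kappa$-compact by Lemma~\ref{lem:Qpattern}, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:Q}, the functor $q$ induces a natural equivalence $\fM\cQ(\cK,\cC)\simeq(\cE,\cC)$. Restricting $\cQ$ along $\Acc_\kappa\to\cR_\kappa$ therefore gives a section of $\fM\colon\Patt_\kappa\to\Acc_\kappa$. Since $T_{\cK}$ is always accessible, this proves (i).

For $\cK\in\Patt_\kappa$ we have a natural zigzag
\[ \cK\longrightarrow\cQ(\cK,\Seg(\cK))\longleftarrow\cQ(\cE,\Seg(\cK)), \]
whose last term is the value of the section at $\fM(\cK)$. The second map is inverted by $\fM$, as both of its ends have the monad $(\cE,\Seg(\cK))$. The first is inverted by $\fM$ because $\Map(q(-),Z)$ restricts to $Z$ on $\cK$. Lemma~\ref{lem:DK} now gives (ii), first for each $\kappa$ and then for the union.

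For (iii), it suffices by (ii) and Lemma~\ref{lem:DK} to show that $(\cE,\cC)\mapsto\cC$ is a Dwyer--Kan localization $\Acc\to\PrL$. Let $\PrL_\kappa$ consist of the $\kappa$-compactly generated \icats{} and the left adjoints that preserve $\kappa$-compact objects. Then $\PrL$ is the filtered union of these subcategories.

For $(\cE,\cC)\in\Acc_\kappa$, the functor $U$ is conservative and preserves $\kappa$-filtered colimits, so the objects $FE$ are $\kappa$-compact generators of $\cC$. Thus we get a functor $\Acc_\kappa\to\PrL_\kappa$. Moreover, a left adjoint from $\cC$ to some $\cC'\in\PrL_\kappa$ preserves $\kappa$-compact objects exactly when it takes each $FE$ into $\cC'^{\kappa}$.

The functor $\cC'\to\PS(\cC'^{\kappa})$ is a fully faithful right adjoint that preserves $\kappa$-filtered colimits, so $(\cC'^{\kappa},\cC')$ lies in $\Acc_\kappa$. By the previous paragraph, $\cC'\mapsto(\cC'^{\kappa},\cC')$ is a fully faithful right adjoint to $\Acc_\kappa\to\PrL_\kappa$. The latter functor is therefore a Dwyer--Kan localization, and (iii) follows on taking the union over $\kappa$.
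\end{proof}

\begin{example}
Group-like $\mathbb{E}_1$-spaces and connective spectra are the algebras for accessible monads on $\cS$. By Theorem~\ref{thm:B}, each is described by a pattern with $\cO^{\el}\simeq *$. By Theorem~\ref{thm:A}, no \emph{sound} pattern has the free group monad as its monad, because the unit of that monad is not cartesian. Indeed, under the homomorphism from the free group on $\{a,b\}$ to $\mathbb{Z}$ that sends both generators to $1$, the preimage of $1$ is larger than $\{a,b\}$.
\end{example}

\end{document}
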